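\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fix}{fix}

\title[Intersecting families of permutations with $k$ cycles]{On intersecting families of permutations with a given number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of permutations is \emph{intersecting} if every two of its members agree at some point. For all large $n$ and every $k$, we determine the maximum size of an intersecting family of permutations of $[n]$ with exactly $k$ cycles, answering a question of Pantangi. For $k<n$, the largest families are stars precisely when $k\le(2n+1)/3$; this was previously known for $k\le n^{1/4}$. For larger $k$, membership of a largest family depends only on the set of fixed points, and at $k=(\log 2+o(1))n$ there is a further transition, after which it is best to take the permutations fixing a majority of the points. We also prove an Erd\H{o}s--Ko--Rado theorem for every conjugacy class of a large symmetric group.
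\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} says that, when $j<n/2$, a largest intersecting family of $j$-subsets of $[n]=\{1,\dots,n\}$ consists of the $j$-sets through one point. Its analogue for permutations goes back nearly fifty years. Call $\A\subset S_n$ \emph{intersecting} if for all $\sigma,\tau\in\A$ there is an $x\in[n]$ with $\sigma(x)=\tau(x)$. A \emph{star} in a set $\CC\subset S_n$ is a family $\{\sigma\in\CC:\sigma(x)=y\}$, where $x$ and $y$ may coincide. Frankl and Deza~\cite{FD} showed that no intersecting family in $S_n$ is larger than a star, and Cameron and Ku~\cite{CK} and Larose and Malvenuto~\cite{LM} showed that there are no other extremal families. Similar results are known for some sets of permutations with restricted cycle structure. The fixed-point-free involutions, for instance, are covered by a theorem of Meagher and Moura~\cite{MM}.

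Our subject is the set $\Sym(n,k)$ of permutations of $[n]$ with exactly $k$ cycles, fixed points included. Ku and Wong~\cite{KW} studied its subfamilies under the stronger requirement that any two members share whole cycles. Under the definition above, Pantangi~\cite{Pan} recently proved that stars are the largest intersecting families when $n$ is large and $k\le n^{1/4}$, and asked~\cite[Question~7.3]{Pan} what the largest families are when $k=\Theta(n)$. We first find exactly how far the Erd\H{o}s--Ko--Rado property extends.

\begin{theorem}\label{thm:stars}
Let $n$ be sufficiently large and let $1\le k<n$. If $k\le(2n+1)/3$, then every largest intersecting subfamily of $\Sym(n,k)$ is a star. If $k>(2n+1)/3$, then none is.
\end{theorem}

To describe what replaces the stars, write $\Fix(\sigma)$ for the set of fixed points of $\sigma$ and $\fix(\sigma)$ for its size. For $x\in[n]$ and $1\le a\le\lceil n/2\rceil$, the family
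\[
\F_a(x)=\{\sigma\in\Sym(n,k):\ \fix(\sigma)>n-a,\ \text{ or }\ \sigma(x)=x\text{ and }\fix(\sigma)\ge a\}
\]
is intersecting. If $w_j$ is the number of members of $\Sym(n,k)$ with exactly $j$ fixed points, then its size is
\[
M_a=\sum_{a\le j\le n-a}\frac jn\,w_j+\sum_{j>n-a}w_j .
\]
A \emph{majority family} consists of all $\sigma\in\Sym(n,k)$ with $\fix(\sigma)>n/2$, together, when $n$ is even, with those for which $\Fix(\sigma)$ lies in a given collection containing one set from each complementary pair of $n/2$-sets. Every majority family is intersecting and has size $M_{\lceil n/2\rceil}$. Logarithms are natural throughout.

\begin{theorem}\label{thm:large}
Let $n$ be sufficiently large, let $(2n+1)/3<k<n$, and let $\A$ be a largest intersecting subfamily of $\Sym(n,k)$.
\begin{enumerate}
\item[(i)] We have $|\A|=\max_a M_a$, and $\A=\{\sigma\in\Sym(n,k):\Fix(\sigma)\in\B\}$ for some intersecting family $\B$ of subsets of $[n]$.
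\item[(ii)] Unless two distinct families among $\F_1(1),\dots,\F_{\lceil n/2\rceil}(1)$ tie for the maximum size, $\A$ is one of the families $\F_a(x)$ or a majority family.
\item[(iii)] For fixed $\eps>0$ and $n\ge n_0(\eps)$, the family $\A$ is a majority family if $k\ge(\log2+\eps)n$, and is not one if $k\le(\log2-\eps)n$.
\end{enumerate}
\end{theorem}

The argument also deals with individual conjugacy classes.

\begin{theorem}\label{thm:class}
Let $n$ be sufficiently large, and let $\CC$ be a nonempty union of conjugacy classes of $S_n$ whose members all have exactly $j$ fixed points, where $0\le j<n/2$. Then every largest intersecting subfamily of $\CC$ is a star.
\end{theorem}

The other values of $j$ are easy. If $j>n/2$ then $\CC$ is itself intersecting, and if $j=n/2$ then the maximum is $|\CC|/2$, because permutations with complementary sets of fixed points disagree everywhere.

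The difficulty when $k=\Theta(n)$ is that two permutations can agree in two very different ways. A given point is fixed with constant probability, so $\Sym(n,k)$ is not spread enough for a direct use of the spread approximation method of Kupavskii and Zakharov~\cite{KZ}. On the other hand, two permutations with no common fixed point typically still have a constant chance of agreeing. The sets of fixed points of an intersecting family therefore need not intersect, and theorems about set systems do not apply to them.

We treat the two kinds of agreement separately. To an intersecting family we attach a function on the Boolean lattice, whose value at $S$ is the density of the family among the permutations with $\Fix(\sigma)=S$. Spread approximations do work once $S$ is prescribed. Together with a switching argument, they yield intersection conditions on three level sets of this function, and these conditions are strong enough for Katona's cycle method~\cite{Kat} to give exact bounds. The set systems underlying the families $\F_a(x)$ are those that appear in the description by Erd\H{o}s, Frankl and Katona~\cite{EFK} of the profiles of intersecting families.

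Section~\ref{sec:tools} contains three lemmas about random permutations. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists some remaining questions.

\section{Invariant measures on permutations}\label{sec:tools}

From now on $n$ is sufficiently large and $J=n^{1/3}$. We identify a permutation $\sigma$ with its set of \emph{arcs} $(x,\sigma(x))$, so that fixed points are loops.

Let $U\subset[n]$ have size $m\ge n/5$. An arc is \emph{free} (for $U$) if at least one of its ends lies in $U$. A random permutation $\sigma$ is \emph{$U$-generic} if it always has at most $J$ fixed points in $U$, and its law is invariant under conjugation by permutations that move only points of $U$.

\begin{lemma}\label{lem:spread}
Let $\sigma$ be $U$-generic. A free loop lies in $\sigma$ with probability at most $J/m$, and any other free arc does so with probability at most $6/n$. For every set $T$ of free arcs,
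\[
\PP(T\subset\sigma)\le(\me/\sqrt m)^{|T|}.
\]
\end{lemma}

\begin{proof}
The $m$ free loops are equally likely, which gives the first bound. For any other free arc, varying an end that lies in $U$ produces at least $m-1$ equally likely and mutually exclusive arcs, and $1/(m-1)\le6/n$.

For the last bound we may assume that the components of $T$ are directed paths and cycles. By invariance, it suffices to fix a value $\sigma_0$ of $\sigma$ and bound the probability that a uniformly random permutation of $U$, extended by the identity, maps $T$ into $\sigma_0$. If $T$ has $v$ vertices in $U$, then there are $m(m-1)\cdots(m-v+1)\ge(m/\me)^v$ equally likely ways to map them. In a map that takes $T$ into $\sigma_0$, the image of one vertex determines the images of all vertices in its component. The probability is therefore at most a product over the components, in which a component with $t$ arcs and $u$ vertices in $U$ contributes
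\begin{itemize}
\item $J\me/m$, if it is a loop;
\item $m(\me/m)^u$, if it lies inside $U$ and is not a loop, in which case $u\ge\max(2,t)$;
\item $(\me/m)^u$, if it has a vertex outside $U$, in which case $2u\ge t$.
\end{itemize}
Each of these contributions is at most $(\me/\sqrt m)^t$.
\end{proof}

Next we show that a single permutation is avoided with probability at least
\[
\gamma=7^{-13}/2.
\]

\begin{lemma}\label{lem:avoid}
Let $\sigma$ be $U$-generic and let $\tau\in S_n$. Suppose either that $\sigma$ never fixes a point of $U$, or that $\fix(\tau)\le J$. Then, with probability at least $\gamma$, the permutations $\sigma$ and $\tau$ have no free arc in common.
\end{lemma}

\begin{proof}
Let $N$ be the number of common free arcs. Lemma~\ref{lem:spread} gives $\E N\le6+J^2/m\le7$, so $\PP(N\le13)\ge1/2$.

Take a possible value $\rho$ of $\sigma$ with $N(\rho)=t\ge1$, and choose an end $x\in U$ of a common free arc. Consider the points $y\in U\setminus\Fix(\rho)$ other than
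\[
x,\quad\rho(x),\quad\rho^{-1}(x),\quad\tau\rho^{-1}(x),\quad\tau^{-1}\rho(x),\quad\rho\tau^{-1}(x),\quad\rho^{-1}\tau(x).
\]
If $\rho(x)=x$, then $\fix(\tau)\le J$, and in this case we also require $y\notin\Fix(\tau)$. There are at least $m-2J-7\ge m/2$ such points. For each of them, $\rho'=(x\,y)\rho(x\,y)$ is exactly as likely as $\rho$. The arcs of $\rho'$ at $x$ are $(\rho^{-1}(y),x)$ and $(x,\rho(y))$. Its arcs at $y$ are $(\rho^{-1}(x),y)$ and $(y,\rho(x))$, or just the loop if $\rho(x)=x$. None of these lies in $\tau$, and all other arcs of $\rho'$ are arcs of $\rho$. Hence $N(\rho')\le t-1$.

Conversely, given $\rho'$, the pair $(x,y)$ determines $\rho$. If the common arc at $x$ is not a loop, then $\rho'(y)=\tau(x)$ or $y=\rho'\tau^{-1}(x)$, which allows at most $2m$ pairs. If it is a loop, then $x\in\Fix(\tau)$ and $y\in\Fix(\rho')\cap U$, which allows at most $J^2\le m$ pairs. Double counting gives
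\[
(m/2)\,\PP(N=t)\le3m\,\PP(N\le t-1).
\]
Thus $\PP(N\le t)\le7\,\PP(N\le t-1)$ for all $t\ge1$, and so $\PP(N=0)\ge\gamma$.
\end{proof}

We shall use the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, in the following form (see also~\cite{FKNP,Rao}).

\begin{theorem}\label{thm:ALWZ}
There is an absolute constant $C$ with the following property. Let $n\ge2$, and let $R$ be a random subset of a finite set $V$ such that $|R|\le n$ always and $\PP(T\subset R)\le(C\log n)^{-|T|}$ for all $T\subset V$. Then a uniformly random subset of $V$ contains a possible value of $R$ with probability greater than $1/2$.
\end{theorem}

Our last lemma is a version of the approximation argument of~\cite{KZ}. Put $r=n^{1/10}$, let $\sigma$ be $U$-generic, and let $\A\subset S_n$. A set $T$ of at most five free arcs is a \emph{core} of $\A$ (with respect to $\sigma$) if there is a subfamily $\EE\subset\A$ of positive probability, all of whose members contain $T$, such that
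\[
\PP(Z\subset\sigma\mid\sigma\in\EE)\le r^{-|Z|}
\]
for every set $Z$ of free arcs disjoint from $T$.

\begin{lemma}\label{lem:cores}
The probability that $\sigma$ lies in $\A$ and contains no core of $\A$ is at most $n^{-2}$. Suppose further that $\sigma'$ is $U'$-generic, and that every member of $\A$ shares with every member of $\A'\subset S_n$ an arc that is free for both $U$ and $U'$. Then every core of $\A$ with respect to $\sigma$ meets every core of $\A'$ with respect to $\sigma'$, and
\begin{equation}\label{eq:min}
\min\{\PP(\sigma\in\A),\PP(\sigma'\in\A')\}\le n^{-2}+5\max_{e\text{ free for }U}\PP(e\in\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\RR$ consist of the members of $\A$ containing no core, and suppose that $\PP(\sigma\in\RR)>n^{-2}$. Take a maximal set $T$ of free arcs with
\[
\PP(\sigma\in\RR,\ T\subset\sigma)\ge r^{-|T|}\,\PP(\sigma\in\RR).
\]
By Lemma~\ref{lem:spread}, $n^{-2}<(r\me/\sqrt m)^{|T|}\le n^{-|T|/3}$, so $|T|\le5$. By maximality, the members of $\RR$ containing $T$ witness that $T$ is a core, contrary to the definition of $\RR$.

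Now suppose that $T$ and $T'$ are disjoint cores of $\A$ and $\A'$, witnessed by $\EE$ and $\EE'$. Given $\sigma\in\EE$, the probability that no free arc of $\sigma$ lies in $T'$ is at least $1-5/r\ge1/2$. Condition on both events, and let $R$ be the set of free arcs of $\sigma$ outside $T$. Then $\PP(Z\subset R)\le(r/2)^{-|Z|}$ for all $Z$. Define $R'$ from $\sigma'$ in the same way.

Colour all $n^2$ arcs red or blue uniformly at random. By Theorem~\ref{thm:ALWZ}, there is a colouring in which some value of $R$ is entirely red and some value of $R'$ is entirely blue. The corresponding members of $\A$ and $\A'$ share an arc that is free for both. By the conditioning, this arc lies in neither $T$ nor $T'$, so it is both red and blue, which is absurd.

Finally, if $\PP(\sigma'\in\A')>n^{-2}$, then $\A'$ has a core $T'$. Every core of $\A$ contains one of the at most five arcs of $T'$, and~\eqref{eq:min} follows.
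\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $\CC$ be a nonempty union of conjugacy classes, and let $\A\subset\CC$ be intersecting. The members of $\CC$ with exactly $j$ fixed points form its \emph{layer} $\CC_j$, and we say that $j$ \emph{occurs} if $\CC_j$ is nonempty. There are three steps.
\begin{enumerate}
\item Show that stars are optimal when no member of $\CC$ has more than $J$ fixed points.
\item Pass to sets of fixed points, and deduce sharp linear inequalities between the densities of $\A$ in the higher layers.
\item Compare the sizes of the layers of $\Sym(n,k)$, and optimise.
\end{enumerate}

\begin{claim}\label{cl:light}
If every member of $\CC$ has at most $J$ fixed points and $\A$ is not contained in a star, then $\A$ is smaller than the largest star in $\CC$.
\end{claim}

\begin{proof}
Let $\sigma$ be uniform on $\CC$, so that $\sigma$ is $[n]$-generic, and let $\mu$ be its law. The largest star has measure $s\ge1/n$. By Lemma~\ref{lem:cores}, we may assume that $\A$ has a core $T_0$, and any two cores of $\A$, distinct or not, intersect. Write $\bar e$ for the reverse of an arc $e$. If we condition on whether $e\in\sigma$, and perhaps also on whether $\bar e\in\sigma$, then $\sigma$ becomes $U$-generic, where $U$ is $[n]$ with the ends of $e$ removed.

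Suppose first that for each $e\in T_0$ there is a core $T_e$ containing neither $e$ nor $\bar e$. Every core then contains one of at most $25$ pairs $\{e,e'\}$ with $e\in T_0$ and $e'\in T_e$. Given $e\in\sigma$, such an arc $e'$ is either free or impossible, so it has conditional probability at most $J/(n-2)$. Hence
\[
\mu(\A)\le n^{-2}+25sJ/(n-2)<s.
\]

We may therefore fix an arc $e$ such that every core contains $e$ or $\bar e$. If $e$ is a loop, then some $\tau\in\A$ omits it. Applying Lemma~\ref{lem:avoid} inside the star of $e$ gives $\mu(\A)\le(1-\gamma)s+n^{-2}<s$.

If $e$ is not a loop, let $Q$, $P$ and $\bar P$ consist of the members of $\CC$ that contain, respectively, both of $e$ and $\bar e$, only $e$, and only $\bar e$. Then $\mu(P)=\mu(\bar P)$ and $\mu(Q)+\mu(P)\le s$. Let $q$, $p$ and $\bar p$ be the densities of $\A$ in these three sets, with density zero in an empty set. By~\eqref{eq:min}, $\min(p,\bar p)\le\gamma/2$. If some $\tau\in\A$ contains neither $e$ nor $\bar e$, then Lemma~\ref{lem:avoid} gives $q,p,\bar p\le1-\gamma$, so
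\[
\mu(\A)\le(1-\gamma/2)s+n^{-2}<s.
\]
Otherwise $\A\subset Q\cup P\cup\bar P$, and $\A$ meets both $P$ and $\bar P$ because it is not contained in a star. Lemma~\ref{lem:avoid} again gives $p,\bar p\le1-\gamma$. Thus $p+\bar p<1$, and $\mu(\A)<\mu(Q)+\mu(P)\le s$.
\end{proof}

We return to a general $\CC$. For each $S\subset[n]$ whose size occurs, set
\[
f(S)=\frac{|\{\sigma\in\A:\Fix(\sigma)=S\}|}{|\{\sigma\in\CC:\Fix(\sigma)=S\}|},
\]
and put $\eta=31/n$.

\begin{claim}\label{cl:disjoint}
If $S$ and $S'$ are disjoint, and their sizes occur and are at most $4n/5$, then
\begin{enumerate}
\item[(a)] $f(S)>0$ implies $f(S')\le1-\gamma$, and
\item[(b)] $\min\{f(S),f(S')\}\le\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
A uniformly random $\sigma\in\CC$ with $\Fix(\sigma)=S$ is generic for $U=[n]\setminus S$ and fixes no point of $U$; the same goes for $S'$ and $U'=[n]\setminus S'$. An arc shared by two permutations with these sets of fixed points has both ends in $U\cap U'$. So (a) follows from Lemma~\ref{lem:avoid}, and (b) from~\eqref{eq:min} and Lemma~\ref{lem:spread}.
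\end{proof}

For $1\le j\le n/2$ and $1\le i<n/2$ such that $j$ and $n-i$ occur, define $\alpha_j,\beta_i\ge0$ by
\[
\frac{|\A\cap\CC_j|}{|\CC_j|}=\frac jn\,\alpha_j
\qquad\text{and}\qquad
\frac{|\A\cap\CC_{n-i}|}{|\CC_{n-i}|}=1-\frac in\,\beta_i .
\]
For the star of a loop, all these numbers equal $1$.

\begin{claim}\label{cl:circle}
Suppose that $j$ occurs and $J<j\le n/2$. Then $\alpha_j\le1$. Moreover, $\alpha_j\le\beta_i$ whenever $j\le i<n/2$ and $n-i$ occurs and is at most $4n/5$. All these inequalities are strict if $0<f(S)<1$ for some $j$-set $S$.
\end{claim}

\begin{proof}
Fix a cyclic order of $[n]$. For a set $X$ of intervals of length $j$ and for $j\le\ell<n$, let $\partial_\ell X$ be the set of intervals of length $\ell$ containing a member of $X$. If $X$ is nonempty, then each increase of $\ell$ by one increases $|\partial_\ell X|$ until it reaches $n$. Hence
\begin{equation}\label{eq:shadow}
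|\partial_\ell X|\ge\min\{n,\ |X|+\ell-j\}\qquad\text{for }X\ne\varnothing.
\end{equation}
Taking $\ell=n-j$ and passing to complements, we see that $|X|+|Y|\le2j$ whenever $X$ and $Y$ are nonempty sets of intervals of length $j$ and every member of $X$ meets every member of $Y$.

Let $X_0\supset X_1\supset X_2$ be the sets of intervals of length $j$ on which $f$ exceeds $0$, $\eta$ and $1-\gamma$, respectively. By Claim~\ref{cl:disjoint}, $X_1$ is intersecting, and every member of $X_0$ meets every member of $X_2$. So $|X_1|\le j$, and $|X_0|+|X_2|\le2j$ if $X_2$ is nonempty. Let $\Sigma$ be the sum of $f$ over all intervals of length $j$, and put
\begin{align*}
\Psi&=\eta|X_0|+(1-\gamma-\eta)|X_1|+\gamma|X_2|,\\
\Phi&=\gamma\min\{|X_0|,j\}+(1-\gamma-\eta)|X_1|+\eta|X_2|.
\end{align*}
Clearly $\Sigma\le\Psi$ and $\Phi\le j$. We claim that
\[
\Phi-\Psi=\gamma\bigl(\min\{|X_0|,j\}-|X_2|\bigr)-\eta\bigl(|X_0|-|X_2|\bigr)
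\]
is nonnegative, and vanishes only if $X_0=X_2$. If $|X_0|\le j$, this holds because $\gamma>\eta$. If $|X_0|>j$ and $X_2$ is nonempty, it holds because $0<|X_0|-|X_2|\le2(j-|X_2|)$ and $\gamma>2\eta$. If $|X_0|>j$ and $X_2$ is empty, it holds because $\gamma j>31\ge\eta|X_0|$. Consequently $\Sigma\le\Phi$, with equality only if $f$ takes values in $\{0,1\}$ on the intervals of length $j$.

Now let $I$ be an interval of length $i$. By Claim~\ref{cl:disjoint}, the quantity $1-f([n]\setminus I)$ is at least $\gamma$ if $I\in\partial_iX_0$, at least $1-\eta$ if $I\in\partial_iX_1$, and equal to $1$ if $I\in\partial_iX_2$. Also, \eqref{eq:shadow} implies $|\partial_iX|\ge(i/j)\min\{|X|,j\}$ for every $X$. Therefore
\[
\sum_I\bigl(1-f([n]\setminus I)\bigr)\ge\gamma|\partial_iX_0|+(1-\gamma-\eta)|\partial_iX_1|+\eta|\partial_iX_2|\ge\frac ij\,\Phi.
\]
For a uniformly random cyclic order, the left-hand side has mean $i\beta_i$, and $\Sigma$ has mean $j\alpha_j$. So $\E\Phi/j$ is at least $\alpha_j$, at most $1$, and at most $\beta_i$. The first of these bounds is strict if $0<f(S)<1$ for some $j$-set $S$, since $S$ is an interval in some cyclic order.
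\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For $j\le J$, apply Claim~\ref{cl:light}. For $j>J$, Claim~\ref{cl:circle} shows that a largest family has $\alpha_j=1$ and that its function $f$ takes values in $\{0,1\}$. The sets $S$ with $f(S)=1$ then number $\binom{n-1}{j-1}$, and they intersect pairwise by Claim~\ref{cl:disjoint}. By the Erd\H{o}s--Ko--Rado theorem, they are the $j$-sets through one point.
\end{proof}

In $\CC_j$, the star of a loop has density $j/n$, and the star of any other arc has density $(n-j)/(n(n-1))$. It follows that $\alpha_j\le1$ for every $1\le j\le n/2$ that occurs. Equality in one layer constrains the others.

\begin{claim}\label{cl:propagate}
Suppose that every member of $\CC$ has at most $4n/5$ fixed points, and that $\alpha_j=1$ for some $2\le j<n/2$. Then there is a point $x$ that is fixed by every $\tau\in\A$ with $\fix(\tau)\le n-j$.
\end{claim}

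\begin{proof}
By Theorem~\ref{thm:class}, $\A\cap\CC_j$ is the star of a loop, say at $x$. If $\tau\in\A$ moves $x$ and $\fix(\tau)\le n-j$, then some $j$-set $S$ contains $x$ and is disjoint from $\Fix(\tau)$. As $f(S)=1$, this contradicts Claim~\ref{cl:disjoint}(a).
\end{proof}

For the rest of the section, $\CC=\Sym(n,k)$ and $d=n-k\ge1$. Let $D_d(m)$ be the number of derangements of $[m]$ with $m-d$ cycles, taken to be zero for $m\le0$. It is positive exactly when $d+1\le m\le2d$, and
\[
w_j=\binom nj D_d(n-j).
\]
Thus $j$ occurs exactly when $\max(0,2k-n)\le j\le k-1$. Considering whether or not the point $m$ lies in a $2$-cycle gives, for $d\ge2$,
\begin{equation}\label{eq:rec}
D_d(m)=(m-1)\bigl(D_{d-1}(m-1)+D_{d-1}(m-2)\bigr).
\end{equation}

\begin{claim}\label{cl:compare}
If $m<m'$, $m+m'\le3d+1$ and $D_d(m)>0$, then $D_d(m)<D_d(m')$.
\end{claim}

\begin{proof}
The statement is vacuous for $d=1$. For $d\ge2$, induction gives
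\[
D_{d-1}(m-1)\le D_{d-1}(m'-2)\qquad\text{and}\qquad D_{d-1}(m-2)\le D_{d-1}(m'-1).
\]
Add these inequalities and use~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
For $k\le J$, the result follows from Claim~\ref{cl:light}. Suppose next that $J<k\le(2n+1)/3$, so that $n\le3d+1$. Let $M=|\Sym(n-1,k-1)|$ be the size of the star of a loop.

Assume first that $\A$ contains no derangement. If $i<n/2$ and $n-i$ occurs, then $i>d>J$, and $w_i>w_{n-i}$ by Claim~\ref{cl:compare}. Claim~\ref{cl:circle} gives $\beta_i\ge\alpha_i$, so the layers $i$ and $n-i$ together contain at most
\[
w_{n-i}+\frac in\,(w_i-w_{n-i})\,\alpha_i
\]
members of $\A$. This expression is strictly increasing in $\alpha_i$, and at $\alpha_i=1$ it is the contribution of these layers to the star of a loop. Each remaining layer $j\ge1$ has $j\le n/2$ and contributes $(j/n)w_j\alpha_j$. Hence $|\A|\le M$, and equality forces $\alpha_j=1$ for every $1\le j\le n/2$ that occurs. In that case, apply Claim~\ref{cl:propagate} with $j=\max(2,2k-n)$. Since $k-1\le n-j$, all members of $\A$ fix a common point, and $\A$ is a star.

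Assume instead that $\A$ contains a derangement. By Claim~\ref{cl:disjoint}, we have $f\le1-\gamma$ everywhere, and the sets $S$ with $f(S)>\eta$ are nonempty and intersect pairwise. The $\sigma\in\CC$ with $f(\Fix(\sigma))>\eta$ thus form an intersecting family without derangements, so there are at most $M$ of them. It follows that
\[
|\A|\le(1-\gamma)M+\eta|\CC|.
\]
Recall that $|\Sym(n-1,\ell)|=(n-2)!\,e_{\ell-1}$, where $e_t$ is the $t$th elementary symmetric function of $1,1/2,\dots,1/(n-2)$. Since $(k-1)e_{k-1}\le e_1e_{k-2}$, we have
\[
|\CC|=M+(n-1)|\Sym(n-1,k)|\le\Bigl(1+\frac{n(1+\log n)}{k-1}\Bigr)M\le n^{3/4}M.
\]
So $\eta|\CC|<\gamma M$, and $|\A|<M$.

Finally, let $k>(2n+1)/3$. Every member of $\CC$ has at least $n-2d>d+1$ fixed points, so the largest stars are those of loops. A cycle of length $d+1$, with all other points fixed, lies in $\CC$ and shares a fixed point with every member of $\CC$. Choosing such a cycle through $x$, we can enlarge the star of the loop at $x$.
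\end{proof}

To locate the transition to majority families, we need a finer comparison of the layers.

\begin{claim}\label{cl:log2}
Fix $\eps>0$, let $n\ge n_0(\eps)$, and suppose that $(2n+1)/3<k\le3n/4$. If $k\ge(\log2+\eps)n$, then $w_j<w_{n-j}$ for every $j<n/2$ that occurs. If $k\le(\log2-\eps)n$, then $w_j>w_{n-j}$ for $j=\lceil n/2\rceil-1$.
\end{claim}

\begin{proof}
Note that $d\ge n/4$ tends to infinity with $n$. With $G(z)=-\log(1-z)-z$, we have
\[
D_d(m)=\frac{m!}{(m-d)!}\,[z^m]\,G(z)^{m-d}.
\]
When $m/\ell$ tends to a limit in $(2,\infty)$, the saddle-point estimate for large powers \cite[Section~VIII.8]{FS} gives $[z^m]G(z)^\ell=\me^{o(\ell)}\min_{0<z<1}G(z)^\ell z^{-m}$. So if $m/d\to u\in(1,2)$, then $d^{-1}\log(D_d(m)/d^d)$ tends to
\[
H(u)=u\log u-(u-1)\log(u-1)-1+\min_{0<z<1}\bigl((u-1)\log G(z)-u\log z\bigr).
\]
The minimiser $z=z(u)$ satisfies $zG'(z)/G(z)=u/(u-1)$, which rearranges to
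\begin{equation}\label{eq:saddle}
\frac1u=\frac{z+(1-z)\log(1-z)}{z^2}=\int_0^1\frac{1-t}{1-zt}\,dt,
\end{equation}
and differentiation gives $H'(u)=\log G'(z)=\log(z/(1-z))$. By~\eqref{eq:saddle}, $u$ is twice a weighted harmonic mean of the affine functions $z\mapsto1-zt$, so it is concave in $z$. It decreases continuously and strictly from $2$ to $1$ on $[0,1]$. Its inverse $z(u)$ is therefore concave and strictly decreasing on $[1,2]$, and equals $1/2$ at
\[
u_*=\frac1{2(1-\log2)}.
\]

By~\eqref{eq:rec} and induction, the sequence $D_d$ is log-concave. When concave functions converge to a differentiable function, so do their slopes. Hence
\[
z_d(m):=\frac{D_d(m+1)}{D_d(m)+D_d(m+1)}=z(m/d)+o(1).
\]
The error is uniform over $d\le m\le2d$, because $z_d$ decreases from $1$ to $0$ on this range and $z$ does so continuously on $[1,2]$.

If $k\le(\log2-\eps)n$, then $n/(2d)$ is less than $u_*$ and bounded away from it. So $z_d(m)>1/2$ for $|m-n/2|\le1$, and $D_d(n-j)>D_d(j)$ for $j=\lceil n/2\rceil-1$, as required.

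If $k\ge(\log2+\eps)n$, then $(n-1)/(2d)$ exceeds $u_*$ and is bounded away from it. For $n-2d\le j<n/2$, concavity gives
\[
z_d(j)+z_d(n-1-j)\le2z\Bigl(\frac{n-1}{2d}\Bigr)+o(1)<1.
\]
In terms of $R(j)=w_j/w_{n-j}=D_d(n-j)/D_d(j)$, this says that $R(j)<R(j+1)$. For even $n$ we have $R(n/2)=1$, and for odd $n$ we have $R((n-1)/2)\,R((n+1)/2)=1$. In both cases, $R(j)<1$ throughout the range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $k>3n/4$, then every member of $\CC$ has more than $n/2$ fixed points, so $\A=\CC$ and all three assertions hold. Assume that $k\le3n/4$. Every $j$ that occurs now lies between $n/3$ and $3n/4$, so the preceding claims apply to all layers. With indices restricted to layers that occur, we have
\begin{equation}\label{eq:size}
|\A|=\sum_{j\le n/2}\frac jn\,w_j\alpha_j+\sum_{i<n/2}\Bigl(1-\frac in\,\beta_i\Bigr)w_{n-i},
\end{equation}
and
\begin{equation}\label{eq:LP}
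0\le\alpha_j\le1,\qquad\beta_i\ge0,\qquad\alpha_j\le\beta_i\ \text{ for }j\le i.
\end{equation}

Consider any numbers satisfying~\eqref{eq:LP}. For $0<t<1$, let $a(t)$ be the least $j<n/2$ with $\alpha_j>t$, or $\lceil n/2\rceil$ if there is none. The set of $t$ with $a(t)\le j$ has measure at least $\alpha_j$, and the set of $t$ with $a(t)\le i$ has measure at most $\beta_i$. For the family $\F_a(x)$, the parameters $\alpha_j$ and $\beta_i$ are the indicators of $a\le j$ and $a\le i$. Hence the right-hand side of~\eqref{eq:size} is at most
\begin{equation}\label{eq:average}
\int_0^1M_{a(t)}\,dt\le\max_aM_a.
\end{equation}
Since $\A$ is largest, $|\A|=\max_aM_a$.

If $0<f(S)<1$ for some $S$ of size $j\le n/2$, then by Claim~\ref{cl:circle} we could increase $\alpha_j$ slightly without violating~\eqref{eq:LP}. This would make the right-hand side of~\eqref{eq:size} exceed $\max_aM_a$, which is impossible. So $f$ takes values in $\{0,1\}$ on sets of size at most $n/2$. Of any two disjoint sets, one has size at most $n/2$, so Claim~\ref{cl:disjoint}(a) shows that $\B=\{S:f(S)>0\}$ is intersecting. The intersecting family $\{\sigma\in\CC:\Fix(\sigma)\in\B\}$ contains $\A$, and therefore equals it. This proves (i).

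If $\B$ has no set of size less than $n/2$, then $\A$ is contained in a majority family, and so is one. Otherwise, let $j<n/2$ be the least size of a set in $\B$. Then $a(t)=j$ for $t<\alpha_j$, and $a(t)>j$ for $t\ge\alpha_j$. Equality holds in~\eqref{eq:average}, so $M_j=\max_aM_a$. If $\alpha_j=1$, then Claim~\ref{cl:propagate} gives $\A\subset\F_j(x)$ for some $x$, whence $\A=\F_j(x)$. If $\alpha_j<1$, then $M_a=M_j$ for some $a>j$, and $\F_a(1)\ne\F_j(1)$ because only the latter meets layer $j$. This proves (ii).

For (iii), observe that
\[
M_j-M_{j+1}=\frac jn\,(w_j-w_{n-j})\qquad\text{for }1\le j<n/2.
\]
If $k\ge(\log2+\eps)n$, then Claim~\ref{cl:log2} shows that $M_j<M_{j+1}$ for every $j<n/2$ that occurs. By the previous paragraph, $\A$ is a majority family. If $k\le(\log2-\eps)n$, then Claim~\ref{cl:log2} gives $M_{\lceil n/2\rceil-1}>M_{\lceil n/2\rceil}$, so no majority family is largest.
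\end{proof}

\section{Conclusion}\label{sec:conc}

Our proofs need $n$ to be very large. It would be interesting to know whether, for every $n$ and $k$, the maximum in $\Sym(n,k)$ is attained by a star or by one of the families $\F_a(x)$. We have also not decided whether the ties excluded in Theorem~\ref{thm:large}(ii) ever occur for large $n$. If they do, part~(i) still gives the maximum size and identifies the extremal families with intersecting set systems of maximum weight.

One may also ask for the largest intersecting subfamilies of an arbitrary union of conjugacy classes, where further constructions are available. For even $n$, take the fixed-point-free involutions that exchange $1$ and $2$, together with all permutations that have more than $n/2$ fixed points and send $1$ to $2$ or $2$ to $1$. This family is intersecting, but it lies in no star and is not determined by sets of fixed points. A general answer would have to take such families into account.

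\end{document}
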